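# A Short Converse for Fading MIMO Broadcast Channels with Imperfect Transmitter Side-Information

Claude

*Autonomous unpublished manuscript*

**Abstract**

A short proof is given of a theorem of Lapidoth, Shamai and Wigger: if a two-antenna transmitter knows the fading to its two single-antenna receivers only approximately, then the sum-rate capacity grows no faster than $\frac23\log\mathrm{SNR}$. The proof draws a second message pair from the posterior distribution at one receiver. It then needs only the chain rule, the inequalities of Fano and Jensen, and two explicit densities. Every fading law allowed by the original theorem is covered, and the same argument lowers $2/3$ to the conjectured value $1/2$.

## 1 Introduction

A two-antenna transmitter that knows the fading exactly can serve two receivers without interference. On a real channel the throughput then typically grows like $\log\mathrm{SNR}$. Lapidoth, Shamai and Wigger [1] showed that an estimation error of fixed size reduces the factor in front of the logarithm to at most $2/3$, and they conjectured that the true factor is $1/2$. Here we give a simpler proof of their theorem, which also yields the bound $1/2$; see Theorem 2.

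The idea is to let the first receiver draw a second message pair from its posterior distribution. Suppose that the codeword of this copy differs from the transmitted one by $\mathbf D_1,\dots,\mathbf D_n$. Given the copy, the second receiver's output carries at most about $\sum_k\log(1+\|\mathbf D_k\|)$ nats. On the other hand, both codewords explain the first receiver's output, so its fading vector at time $k$ is almost orthogonal to $\mathbf D_k$. The two codewords therefore reveal at least about the same number of nats about the fading. These two amounts enter the chain rule with opposite signs and cancel, leaving the throughput of a single receiver.

As in [1], the receivers know the fading exactly and its law does not depend on the SNR. The fading may have memory, and neither the fading nor its density need be bounded.

## 2 Previous Results

The proof in [1] rests on six lemmas and two corollaries, which compare the entropies of noisy projections of the input in different directions. A telescoping identity lifts this comparison to blocks. The result is a bound on $R_Y+\frac12R_Z$, which is added to its mirror image.

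The shortest route to $2/3$ known to us is the artificial-receiver argument. It goes back to the compound-channel bound of Weingarten, Shamai and Kramer [2] and is used, for example, in [3] and [4]. One adds a statistically equivalent copy of a receiver, recovers the input up to noise by inverting the matrix formed by the two fading vectors, and again adds two weighted bounds. In [4] the fading is IID. To obtain the full theorem of [1] in this way, one must also control the noise that the inversion amplifies, which means deducing from the entropy rate that the random matrices are seldom close to singular. The argument cannot go below $2/3$, because it also applies to finite-state compound channels, where $2/3$ is achievable [5].

Davoodi and Jafar [6] proved the conjectured bound $1/2$ for fading with bounded conditional densities and with coefficients bounded away from zero and infinity. They reduce the channel to a canonical form, discretize it, make one input a function of the other, and bound the expected size of an "aligned image set". An unbounded density can have finite differential entropy, so the hypotheses of [1] do not imply theirs. We are not aware of an earlier proof of the bound $1/2$ under the hypotheses of [1].

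Our proof is closest in spirit to [6]. The observation that distant codewords look alike only for a small set of fading values is theirs, and it also underlies Kaufman's proof of Marstrand's projection theorem [7]. Conditionally independent copies are a standard device in entropy inequalities [8], [9], and the bound that we use on the error of a posterior sample is in the manner of Cover and Hart [10]. What we add is the use of such a copy in this converse. It removes the matrix inversion and the symmetrization from the artificial-receiver argument, and the discretization and counting from [6].

## 3 Channel Model and Main Result

The model is that of [1]. At time $k$ the input is $\mathbf X_k\in\mathbb R^2$, and Terminals $Y$ and $Z$ observe

$$Y_k=\mathbf A_k^{\mathsf T}\mathbf X_k+N_k^{(y)},\qquad Z_k=\mathbf H_k^{\mathsf T}\mathbf X_k+N_k^{(z)}. \tag{1}$$

The fading vectors $\mathbf A_k=\hat{\mathbf A}_k+\tilde{\mathbf A}_k$ and $\mathbf H_k=\hat{\mathbf H}_k+\tilde{\mathbf H}_k$ are each the sum of an estimate and an error. The receivers know the estimates and the errors, and the transmitter knows only the estimates. The noise samples are IID $\mathcal N(0,\sigma^2)$.

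The message pair $M=(M_Y,M_Z)$ is uniform on $\{1,\dots,\lfloor e^{nR_Y}\rfloor\}\times\{1,\dots,\lfloor e^{nR_Z}\rfloor\}$. The message pair, the fading and the noise are independent. The input $\mathbf X_k$ is a function of $(M,\hat{\mathbf A}_1^n,\hat{\mathbf H}_1^n)$ and satisfies

$$\frac1n\sum_{k=1}^n\mathsf E\big[\|\mathbf X_k\|^2\big]\le\mathcal E. \tag{2}$$

We write $\mathrm{SNR}=\mathcal E/\sigma^2$. The sum-rate capacity $C_{\rm Tot}(\mathrm{SNR})$ is the supremum of $R_Y+R_Z$ over the rate pairs at which both average error probabilities can be made to vanish as $n\to\infty$. Logarithms are natural.

**Theorem 1** (Lapidoth, Shamai and Wigger [1]). *Suppose that the laws of $\mathbf A_k$ and of $\mathbf H_k$ do not depend on $k$ and have finite second moments, and that*

$$\lim_{n\to\infty}\frac1n h\big(\tilde{\mathbf A}_1^n\,\big|\,\hat{\mathbf A}_1^n,\hat{\mathbf H}_1^n\big)>-\infty,\qquad \lim_{n\to\infty}\frac1n h\big(\tilde{\mathbf H}_1^n\,\big|\,\hat{\mathbf A}_1^n,\hat{\mathbf H}_1^n\big)>-\infty .$$

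*Then*

$$\varlimsup_{\mathrm{SNR}\to\infty}\frac{C_{\rm Tot}(\mathrm{SNR})}{\log(1+\mathrm{SNR})}\le\frac23. \tag{3}$$

We prove the following statement, which has weaker hypotheses and a stronger conclusion.

**Theorem 2.** *Suppose that $\mathsf E[\|\mathbf A_k\|^2]$ and $\mathsf E[\|\mathbf H_k\|^2]$ are at most $B<\infty$ for all $k$, and that*

$$\eta\triangleq\varliminf_{n\to\infty}\frac1n h\big(\tilde{\mathbf A}_1^n\,\big|\,\hat{\mathbf A}_1^n,\hat{\mathbf H}_1^n\big)>-\infty. \tag{4}$$

*Then there is a constant $c$, depending only on $B$, such that for every $0<\epsilon\le1$ and every $\mathrm{SNR}>0$*

$$C_{\rm Tot}(\mathrm{SNR})\le\Big(\frac12+\epsilon\Big)\log(1+4\,\mathrm{SNR})+2\log\frac1\epsilon-\eta+c. \tag{5}$$

Theorem 1 follows by taking $\epsilon=1/6$. Since $\epsilon$ is arbitrary, $2/3$ can in fact be replaced by $1/2$ in (3). The choice $\epsilon=1/\log(1+4\,\mathrm{SNR})$ at high SNR gives

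$$C_{\rm Tot}(\mathrm{SNR})\le\tfrac12\log\mathrm{SNR}+2\log\log\mathrm{SNR}+O(1).$$

Note that Theorem 2 places no entropy condition on $\tilde{\mathbf H}_1^n$, so the transmitter may know the fading to Terminal $Z$ exactly.

## 4 Lemmas

Both lemmas are instances of the nonnegativity of relative entropy: for every conditional probability density $q$,

$$h(W|V)\le-\mathsf E\big[\log q(W|V)\big]. \tag{6}$$

In this section $\mathbf G$ and $\mathbf V$ are possibly dependent random vectors in $\mathbb R^2$ with $\mathsf E[\|\mathbf G\|^2]\le B$ and $\mathsf E[\|\mathbf V\|^2]<\infty$. We define

$$L(\mathbf V)\triangleq\tfrac12\,\mathsf E\big[\log(1+\|\mathbf V\|^2)\big].$$

**Lemma 1.** *Let $N\sim\mathcal N(0,1)$ be independent of $(\mathbf G,\mathbf V)$, and let $0<\epsilon\le1$. Then, with $c_1=\log2+2\log(2+\sqrt B)$,*

$$h(\mathbf G^{\mathsf T}\mathbf V+N)\le(1+\epsilon)L(\mathbf V)+\log\frac1\epsilon+c_1. \tag{7}$$

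*Proof.* Apply (6), without conditioning, to the density $q(w)=\frac\epsilon2(1+|w|)^{-1-\epsilon}$. Then use

$$1+|\mathbf G^{\mathsf T}\mathbf V+N|\le(1+|N|+\|\mathbf G\|)\sqrt{1+\|\mathbf V\|^2}$$

and Jensen's inequality, by which $\mathsf E[\log(1+|N|+\|\mathbf G\|)]\le\log(2+\sqrt B)$. □

**Lemma 2.** *With $c_2=\log(2\pi)+B/2$,*

$$h(\mathbf G|\mathbf V)\le-L(\mathbf V)+\tfrac12\,\mathsf E\big[(\mathbf G^{\mathsf T}\mathbf V)^2\big]+c_2. \tag{8}$$

*Proof.* The matrix $\mathsf I+\mathbf v\mathbf v^{\mathsf T}$ has determinant $1+\|\mathbf v\|^2$. Apply (6) to the centered Gaussian density that has this matrix as its inverse covariance:

$$q(\mathbf g|\mathbf v)=\frac{\sqrt{1+\|\mathbf v\|^2}}{2\pi}\exp\Big(-\frac{\|\mathbf g\|^2+(\mathbf g^{\mathsf T}\mathbf v)^2}{2}\Big).\qquad\square$$

## 5 Proof of the Theorem

We prove Theorem 2. After scaling inputs and outputs we may take $\sigma=1$ and $\mathcal E=\mathrm{SNR}$. A symbol without a time index denotes the whole block. Fix a code of blocklength $n$ with $K$ message pairs for which each terminal errs with probability at most $p$. Take $n$ large enough that $h(\tilde{\mathbf A}|\hat{\mathbf A},\hat{\mathbf H})$ is finite.

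We begin with the reduction also made in [1]. The law of $(M,Y)$ given all the fading depends only on $(\mathbf A,\hat{\mathbf A},\hat{\mathbf H})$. We may therefore assume that Terminal $Y$ decodes from $(Y,\mathbf A,\hat{\mathbf A},\hat{\mathbf H})$, and likewise that Terminal $Z$ decodes from $(Z,\mathbf H,\hat{\mathbf A},\hat{\mathbf H})$. Neither error probability then changes if we make $\mathbf A$ and $\mathbf H$ conditionally independent given $(\hat{\mathbf A},\hat{\mathbf H})$, keeping their conditional laws. We do so and set $S=(\hat{\mathbf A},\hat{\mathbf H},\mathbf H)$, so that

$$h(\mathbf A|S)=h(\tilde{\mathbf A}|\hat{\mathbf A},\hat{\mathbf H}). \tag{9}$$

Now draw $M'=(M_Y',M_Z')$, using fresh randomness, from the conditional law of $M$ given $(Y,\mathbf A,S)$. Let $\mathbf X'$ be the codeword that the encoder assigns to $(M',\hat{\mathbf A},\hat{\mathbf H})$, and let $\mathbf D_k=\mathbf X_k-\mathbf X_k'$. By construction, $(M',Y,\mathbf A,S)$ has the same law as $(M,Y,\mathbf A,S)$. This has three consequences.

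1. Like $M$, the copy $M'$ is independent of $(\mathbf A,S)$.
2. The vector $\mathbf X'_k$ has the law of $\mathbf X_k$, and $Y_k-\mathbf A_k^{\mathsf T}\mathbf X_k'$ has the law of $N_k^{(y)}$. Since $\mathbf A_k^{\mathsf T}\mathbf D_k=(Y_k-\mathbf A_k^{\mathsf T}\mathbf X_k')-N_k^{(y)}$, we obtain
$$\mathsf E\big[\|\mathbf D_k\|^2\big]\le4\,\mathsf E\big[\|\mathbf X_k\|^2\big],\qquad\mathsf E\big[(\mathbf A_k^{\mathsf T}\mathbf D_k)^2\big]\le4. \tag{10}$$
3. Terminal $Y$'s guess differs from each of $M_Y$ and $M_Y'$ with probability at most $p$. Hence $M_Y'$ together with Terminal $Z$'s guess equals $M$ with probability at least $1-3p$, and Fano's inequality gives
$$H(M|M',Z,S)\le\log2+3p\log K. \tag{11}$$

The main step is the chain

$$\begin{aligned}
\log K&=I(M;Y|\mathbf A,S)+H(M|Y,\mathbf A,S)\\
&\le I(M;Y|\mathbf A,S)+H(M|M',\mathbf A,S)\\
&=I(M;Y|\mathbf A,S)-I(M;\mathbf A|M',S)+H(M|M',S)\\
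&\le I(M;Y|\mathbf A,S)-I(M;\mathbf A|M',S)+I(M;Z|M',S)+\log2+3p\log K.
\end{aligned}\tag{12}$$

Here the first line holds because $M$ is uniform and independent of $(\mathbf A,S)$. The second is data processing, since $M'$ is drawn from $(Y,\mathbf A,S)$. The third is the definition of mutual information, and the last follows from (11). All terms are finite because $M$ takes finitely many values.

It remains to bound the three mutual informations. We use the chain rule, the fact that conditioning cannot increase differential entropy, and the positivity of the noise entropy $\frac n2\log(2\pi e)$. For the first term, Lemma 1 gives

$$\begin{aligned}
I(M;Y|\mathbf A,S)&=h(Y|\mathbf A,S)-h(N^{(y)})\le\sum_{k=1}^n h\big(\mathbf A_k^{\mathsf T}\mathbf X_k+N_k^{(y)}\big)\\
&\le\sum_{k=1}^n\Big\{(1+\epsilon)L(\mathbf X_k)+\log\frac1\epsilon+c_1\Big\}.
\end{aligned}\tag{13}$$

For the term involving $Z$, note that $N^{(z)}$ is independent of $(M,M',S)$. Moreover, $\mathbf H_k^{\mathsf T}\mathbf X_k'$ is a function of $(M',S)$ and can be subtracted from $Z_k$. Thus, again by Lemma 1,

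$$\begin{aligned}
I(M;Z|M',S)&=h(Z|M',S)-h(N^{(z)})\le\sum_{k=1}^n h\big(\mathbf H_k^{\mathsf T}\mathbf D_k+N_k^{(z)}\big)\\
&\le\sum_{k=1}^n\Big\{(1+\epsilon)L(\mathbf D_k)+\log\frac1\epsilon+c_1\Big\}.
\end{aligned}\tag{14}$$

For the remaining term, $M'$ is independent of $(\mathbf A,S)$ and $\mathbf D_k$ is a function of $(M,M',S)$. Thus, by Lemma 2 and (10),

$$\begin{aligned}
I(M;\mathbf A|M',S)&=h(\mathbf A|S)-h(\mathbf A|M,M',S)\ge h(\mathbf A|S)-\sum_{k=1}^n h(\mathbf A_k|\mathbf D_k)\\
&\ge h(\mathbf A|S)+\sum_{k=1}^n\big\{L(\mathbf D_k)-2-c_2\big\}.
\end{aligned}\tag{15}$$

When (13)–(15) are substituted into (12), the terms $L(\mathbf D_k)$ cancel except for a fraction $\epsilon$. With $c=2c_1+c_2+2$ we obtain

$$\frac{(1-3p)\log K-\log2}{n}\le\frac1n\sum_{k=1}^n\big\{(1+\epsilon)L(\mathbf X_k)+\epsilon L(\mathbf D_k)\big\}+2\log\frac1\epsilon-\frac1n h(\mathbf A|S)+c. \tag{16}$$

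By Jensen's inequality, (2) and (10), the averages over $k$ of $L(\mathbf X_k)$ and of $L(\mathbf D_k)$ are each at most $\frac12\log(1+4\,\mathrm{SNR})$. The first term on the right of (16) is therefore at most $(\frac12+\epsilon)\log(1+4\,\mathrm{SNR})$.

Finally, for an achievable rate pair let $n\to\infty$ with $p\to0$. The left side of (16) tends to $R_Y+R_Z$, and by (4) and (9) the limit inferior of $\frac1n h(\mathbf A|S)$ is $\eta$. This proves (5), and with it Theorem 1. □
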